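\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage{colonequals}

\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\dbcat}[1]{\mathsf{D}^{\operatorname{fg}}(#1)}
\newcommand{\lotimes}{\otimes^{\operatorname{L}}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\ten}[1]{\mathsf{T}(#1)}
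\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vf}{{\varphi}}
\newcommand{\vr}{{\varrho}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}

\newcounter{intro}
\newtheorem{introthm}[intro]{Theorem}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{chunk}[subsection]{ }

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{subsection}

\begin{document}

\title[Ascent of smallness]{Ascent of smallness and\\ the complete intersection property}
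\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that over each field of characteristic zero there is a finite flat map $R\to S$ of artinian local algebras that is not complete intersection, and yet every finitely generated $S$-module that is free over $R$ is free over $S$. Hence the proxy smallness of relatively perfect complexes does not detect the complete intersection property of a map, contrary to an expectation of Briggs, Iyengar, Letz, and Pollitz. The same phenomenon occurs for the universal family over the smoothable component of the Hilbert scheme of points.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the complexes that are perfect relative to a homomorphism of commutative noetherian rings, and how much they reveal about its singularities. Let $\vf\colon Q\to S$ be a surjective map of local rings with $\pdim_QS$ finite. When $Q$ is regular, each $S$-complex with finitely generated homology is perfect, or \emph{small}, over $Q$. In that case Pollitz~\cite{Pollitz} proved that $\vf$ is complete intersection precisely when all these complexes are \emph{proxy small} over $S$, meaning that each generates a thick subcategory containing a small complex with the same support.

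Briggs, Iyengar, Letz, and Pollitz~\cite[Theorem~3.2]{BILP} extended this to arbitrary $Q$: the map $\vf$ is complete intersection precisely when the $S$-complexes that are proxy small over $Q$ are proxy small over $S$. They suggested in \cite[3.10]{BILP} that it should be enough to test complexes that are small over $Q$. This would be the direct relative form of Pollitz's theorem. We prove that it is false, and in the strongest sense: there may be nothing at all to test.

\begin{introthm}
\label{ithm:surjective}
Let $k$ be a field of characteristic zero and $n\ge 19$ an integer. There is a surjective map $\vf\colon Q\to S$ of complete Gorenstein local $k$-algebras, with $\pdim_QS=n$, such that $\vf$ is not complete intersection and each $S$-complex that is small over $Q$ is small over $S$.
\end{introthm}

The familiar surjections along which smallness ascends are those defined by a regular sequence that is part of a minimal generating set for the maximal ideal; see \cite{ILLP}. When $Q$ is regular there are no others, by the theorem of Auslander, Buchsbaum, and Serre. Theorem~\ref{ithm:surjective} shows that this classical result does not extend to singular $Q$ either. It is deduced from the following statement about modules, which is our main result.

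\begin{introthm}
\label{ithm:free}
Let $k$ be a field of characteristic zero and $n\ge 19$ an integer. There is a finite flat map $R\to S$ of artinian local $k$-algebras, with closed fiber
\[
F\colonequals k[y_1,\dots,y_n]/(y_iy_j,\ y_i^2-y_j^2\mid i\ne j)\,,
\]
such that each finitely generated $S$-module that is free over $R$ is free over $S$.
\end{introthm}

Thus no finitely generated $F$-module lifts along the deformation $S$, apart from the free ones. The deformation is given by an explicit multiplication table, and the cube of the maximal ideal of $R$ is zero. The nearest earlier result we know is Brochard's solution of de Smit's conjecture~\cite{Brochard}. It yields freeness when the embedding dimension of $S$ is at most that of $R$, but this hypothesis forces a flat map to be complete intersection. Brochard's theorem also covers modules that are not finitely generated. Ascent of smallness need not extend to these; see Corollary~\ref{co:big}.

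Nilpotent elements are not the cause of the phenomenon. Let $\mcH$ be the closure, with its reduced structure, of the locus of reduced subschemes in the Hilbert scheme of $n+2$ points in $\mathbb{A}^n_k$.

\begin{introthm}
\label{ithm:hilbert}
Let $k$ be algebraically closed of characteristic zero and $n\ge 19$. Let $R'\to S'$ be the localization of the universal family over $\mcH$ at the point defined by $F$. This is a finite, flat, generically \'etale extension of local domains that is not complete intersection, and each $S'$-complex that is small over $R'$ is small over $S'$.
\end{introthm}

Proxy smallness has been used to characterize complete intersections in several other ways; see \cite{BGP,HLLP,KT}. To our knowledge the question in \cite[3.10]{BILP} had remained open. What was known, from \cite{DGI}, is that the proposed condition makes $\vf$ quasi-Gorenstein. We note in Proposition~\ref{pr:positive} that for complete rings it does imply the complete intersection property if $\vf$ is induced from a regular base, or has projective dimension at most three.

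The difficulty in Theorem~\ref{ithm:free} is that modules of every length have to be excluded. We show that the Hilbert series of a suitable syzygy of a liftable module would be divisible by that of $F$. By Koszul duality, a lifting gives a complex over the algebra $U=k\langle v_1,\dots,v_n\rangle/(\sum v_i^2)$ with an action of a large supply of derivations of $U$; see Section~\ref{sec:derivations}. We evaluate this structure on representations of $U$ graded by a large cyclic group. Section~\ref{sec:traces} gives an additivity formula for the resulting traces. In Section~\ref{sec:multiplicities} the traces are computed, using that $\mathfrak{sl}_D$ has few representations of dimension linear in $D$.

The argument is guided by an analogy with surfaces, though it uses no topology. The algebra $U$ resembles the group algebra of a surface group, and our derivations are odd versions of those in the work of Kontsevich~\cite{Kontsevich}, and of Hain~\cite{Hain} on Torelli groups. From this angle Theorem~\ref{ithm:free} is akin to the theorem of Chen and Salter~\cite{CS} that the Birman exact sequence does not virtually split.

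\section{Ascent of smallness}
\label{sec:ascent}

This section records some formal properties of ascent, and the cases in which the expectation in \cite{BILP} is correct. Local rings are commutative and noetherian.

\begin{chunk}
We write $\dcat S$ for the derived category of a local ring $S$, and $\dbcat S$ for the subcategory of complexes with finitely generated homology. A complex $M$ \emph{finitely builds} the objects in the thick subcategory it generates, and the \emph{small} complexes are those finitely built by $S$. A nonzero complex with finite length homology is proxy small if and only if it finitely builds a nonzero small complex.

Let $R\to S$ be a finite local map. We say that \emph{smallness ascends} along it if each $S$-complex that is small over $R$ is small over $S$.
\end{chunk}

\begin{lemma}
\label{le:ascent}
Let $R\to S$ be a finite flat local map.
\begin{enumerate}[\rm(1)]
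\item If $R$ is artinian and each finitely generated $S$-module that is free over $R$ is free over $S$, then smallness ascends along $R\to S$.
\item Let $R'\to S'$ be a finite flat local map and $R'\to R$ a local map with $R\otimes_{R'}S'\cong S$. If smallness ascends along $R\to S$, then it ascends along $R'\to S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If an $S$-complex is small over $R$, then a high syzygy in its minimal $S$-free resolution has finite projective dimension over $R$. It is therefore free over $R$, and hence over $S$.

(2) If an $S'$-complex $M$ is small over $R'$, then $S\lotimes_{S'}M\simeq R\lotimes_{R'}M$ is small over $R$, and hence over $S$. Thus $l\lotimes_{S'}M$ is bounded, where $l$ is the residue field of $S$. So $M$ is small over $S'$.
\end{proof}

\begin{proposition}
\label{pr:positive}
Let $\vf\colon Q\to S$ be a surjective map of complete local rings with $\pdim_QS$ finite. Assume that each $S$-complex that is small over $Q$ is proxy small over $S$. Then $\vf$ is complete intersection in the following cases:
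\begin{enumerate}[\rm(1)]
\item $S\simeq Q\lotimes_PP/J$ for some local map $P\to Q$ with $P$ regular;
\item $\pdim_QS\le 3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Using a Cohen factorization~\cite{AFH} we may assume $P\to Q$ is surjective. Let $k$ be the residue field and $N$ a nonzero $P/J$-complex with finite length homology. The $S$-complex $Q\lotimes_PN$ is small over $Q$, so it finitely builds a nonzero small $S$-complex $C$. Apply $k\lotimes_Q-$ and restrict scalars to $P/J$. We find that $k\lotimes_PN$ finitely builds $k\lotimes_QC$. The former is finitely built by $N$. The latter is nonzero and finitely built by $k\lotimes_PP/J$, hence small over $P/J$. So $N$ is proxy small. As this holds for all $N$, the ring $P/J$ is complete intersection, by \cite[Corollary~3.14]{BILP}. Thus it is resolved over $P$ by a Koszul complex, and then so is $S$ over $Q$.

(2) The hypothesis implies that $\operatorname{RHom}_Q(S,Q)$ is a shift of $S$; see \cite[3.10]{BILP} and \cite[Theorem~6.7]{DGI}. So $\Ker(\vf)$ is a Gorenstein ideal of grade at most three. In grade at most two it is generated by a regular sequence. In grade three its resolution is a specialization of the generic Pfaffian resolution~\cite{BE}, and (1) applies.
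\end{proof}

\section{A family of Gorenstein algebras}
\label{sec:family}

From now on $k$ is a field of characteristic zero and $n\ge 19$. Let $V$ be a $k$-vector space with a symmetric bilinear form $\ip--$ and an orthonormal basis $v_1,\dots,v_n$. We use the standard description of Frobenius algebras by cubic forms.

\begin{chunk}
\label{ch:AB}
Let $\Gamma\subset V^{\otimes 3}$ be the space of symmetric tensors, and $c_{ijl}$ the coordinate functions on it. Let $A=k\oplus A_1\oplus A_2$ be the quotient of $\Sym(\Gamma^*)$ by all forms of degree three and by the quadrics
\begin{equation}
\label{eq:assoc}
\sum_{p=1}^n(c_{ijp}c_{plh}-c_{jlp}c_{iph})\qquad\text{for } 1\le i,j,l,h\le n\,.
\end{equation}
Let $B$ be the free $A$-module on $1,x_1,\dots,x_n,\sigma$, with the commutative product
\begin{equation}
\label{eq:table}
x_ix_j=\delta_{ij}\sigma+\sum_lc_{ijl}x_l\qquad\text{and}\qquad x_i\sigma=0=\sigma^2\,.
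\end{equation}
The vanishing of \eqref{eq:assoc} says that this product is associative.
\end{chunk}

The map $A\to B$ has a retraction, so $B$ has nonfree modules that are free over $A$. We get rid of the retraction by translating coordinates and shrinking the base.

\begin{chunk}
\label{ch:RS}
Consider the linear forms
\[
\tau_i\colonequals \frac1{n+2}\sum_jc_{ijj}\qquad\text{and}\qquad
c'_{ijl}\colonequals c_{ijl}-\tau_i\delta_{jl}-\tau_j\delta_{il}-\tau_l\delta_{ij}\,.
\]
For $a=\sum a_iv_i$ in $V$ let $\hat a\in\Gamma$ be the tensor with coordinates $a_i\delta_{jl}+a_j\delta_{il}+a_l\delta_{ij}$. Then $\tau_i(\hat a)=a_i$ and $c'_{ijl}(\hat a)=0$. Let $R_1$ be the span of the $c'_{ijl}$ and set
\[
R\colonequals k\oplus R_1\oplus A_2\,.
\]
This is a local subring of $A$; we write $\fm$ for its maximal ideal. Put $y_i\colonequals x_i-\tau_i$ and $\sigma'\colonequals\sigma+\sum\tau_lx_l$. From \eqref{eq:table} one gets
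\[
y_iy_j\in\delta_{ij}\sigma'+\sum_lc'_{ijl}y_l+A_2\,,\qquad y_i\sigma'\in\sum_lA_2y_l\,,\qquad(\sigma')^2\in A_2\sigma'\,.
\]
Hence the free $R$-module $S$ on $1,y_1,\dots,y_n,\sigma'$ is a subring of $B$, and $A\otimes_RS=B$.

The closed fiber $S/\fm S$ is the ring $F$ in Theorem~\ref{ithm:free}; we write $\fn$ for its maximal ideal. It is Gorenstein with Hilbert function $(1,n,1)$. It is not complete intersection, as its length is less than $2^n$.
\end{chunk}

Here is the precise form of Theorem~\ref{ithm:free}.

\begin{theorem}
\label{th:main}
With $R\to S$ as in \ref{ch:RS}, each finitely generated $S$-module that is free over $R$ is free over $S$.
\end{theorem}

The proof occupies the next three sections and is completed in \ref{ch:proof}. The construction commutes with field extensions, so until then $k$ is algebraically closed.

\begin{lemma}
\label{le:reduction}
If Theorem~\ref{th:main} fails, then there is a nonzero finitely generated $S$-module $M$, free over $R$, such that $W\colonequals M/\fm M$ satisfies $\fn^2W=0$ and has no direct summand isomorphic to $F/\fn^2$.
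\end{lemma}

\begin{proof}
Let $N$ be a counterexample. Then $N_0\colonequals N/\fm N$ is not free over $F$. The syzygies $\Omega^j_SN$ are free over $R$ and reduce to $\Omega^j_FN_0$ modulo $\fm$. For $j\ge1$ the latter modules are nonzero and annihilated by $\fn^2$.

As $F$ is self-injective, $\Omega_F$ permutes the isomorphism classes of indecomposable nonfree modules, and $F/\fn^2\cong\Omega_F^{-1}k$. So $F/\fn^2$ is a summand of $\Omega^j_FN_0$ only if $\Omega_F^{-j-1}k$ is a summand of $N_0$. The modules $\Omega_F^{-j-1}k$ are pairwise nonisomorphic, since the Betti numbers of $k$ are unbounded. Thus one can take $M=\Omega_S^jN$ with $j\gg0$.
\end{proof}

Until \ref{ch:proof} we fix such a module $M$. Set $W_1\colonequals\fn W$, choose a complementary subspace $W_0$ in $W$, and set $r_i\colonequals\dim_kW_i$. Note that $r_0\ne0$.

\section{Derivations}
\label{sec:derivations}

In this section $M$ is converted into a graded Lie algebra. Elements of $V$ have degree one. Brackets, derivations, and the word ``commute'' are understood in the graded sense; for instance $[a,b]=ab+ba$ for $a,b$ in $V$.

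\begin{chunk}
\label{ch:trees}
Let $\ten V$ be the tensor algebra, $\omega\colonequals\sum v_i^2$, and $U\colonequals \ten V/(\omega)$. We identify $\delta\in\Gamma$ with the degree one derivation of $\ten V$ given by
\[
\delta(v_l)=\sum_{i,j}c_{ijl}(\delta)v_iv_j\,.
\]
By symmetry $\delta(\omega)=0$, so $\delta$ acts on $U$. The value of \eqref{eq:assoc} at $\delta$ is the coefficient of $v_iv_jv_l$ in $\delta^2(v_h)$. For $a,b,c$ in $V$ let $\{a,b,c\}\in\Gamma$ be the derivation
\[
v\longmapsto \ip av[b,c]+\ip bv[c,a]+\ip cv[a,b]\qquad\text{for }v\in V\,.
\]
It is symmetric and trilinear in its \emph{legs} $a,b,c$. One has $\hat a=\frac12\sum_i\{a,v_i,v_i\}$, and this derivation acts on $U$ as $\ad(a)$.
\end{chunk}

\begin{chunk}
\label{ch:g}
Set $\mcE\colonequals\End_k(W)\otimes U$, with the grading coming from $U$. The element
\[
d\colonequals\sum_iy_i\otimes v_i\in\Hom_k(W_0,W_1)\otimes U\subset\mcE
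\]
has square zero. In the semidirect product $\Der(U)\ltimes\mcE$ consider the graded Lie subalgebra of elements $\delta+\alpha$ that commute with $d$ and have $\alpha$ block diagonal with respect to $W_0\oplus W_1$. It contains $[d,\Hom_k(W_1,W_0)\otimes U]$ as an ideal. Let $\fg$ be the quotient. We call $\delta$ the \emph{symbol} of the class of $\delta+\alpha$.

For $u\in U$ the element $\iota(u)\colonequals\ad(u)-1\otimes u$ commutes with $\mcE$, so it defines an element of $\fg$. One has
\begin{equation}
\label{eq:inner}
[\delta+\alpha,\iota(u)]=\iota(\delta(u))\,.
\end{equation}
\end{chunk}

The next result is all that we use about the lifting $M$ of $W$.

\begin{proposition}
\label{pr:connection}
There is a linear map $\nabla\colon\Gamma\to\fg_1$ with the following properties.
\begin{enumerate}[\rm(1)]
\item The symbol of $\nabla\delta$ is $\delta$, and $\nabla\hat a=\iota(a)$ for each $a\in V$.
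\item If $\sum_j[\delta_j,\delta'_j]=0$ in $\Der(\ten V)$, with $\delta_j,\delta'_j\in\Gamma$, then $\sum_j[\nabla\delta_j,\nabla\delta'_j]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $M$ with $R\otimes W$ as an $R$-module, so that $A\otimes_RM=A\otimes W$ is a $B$-module. Consider
\[
\xi\colonequals\sum_ix_i\otimes v_i=d+\xi_1+\xi_2\qquad\text{with }\xi_j\in A_j\otimes\mcE\,.
\]
View $\xi_1$ as a linear map $\Gamma\to\mcE_1$. Since $x_i=y_i+\tau_i$ and $y_i$ acts by a matrix over $R$, one has $\xi_1(\hat a)=1\otimes a$. Let $\Theta\in A_1\otimes\Gamma$ be the tautological element. From \eqref{eq:table} one gets $\xi^2=\Theta(\xi)$. The components of this equation in $A_1$ and $A_2$ are
\begin{equation}
\label{eq:mc}
[d,\xi_1]=\Theta(d)\qquad\text{and}\qquad\xi_1^2+[d,\xi_2]=\Theta(\xi_1)\,.
\end{equation}

We claim that the component $\zeta$ of $\xi_1(\delta)$ in $\Hom_k(W_1,W_0)\otimes V$ is zero. The first equation gives $\zeta d=0$. Compose $\zeta$ with a linear form on $W_0$ and write the result as $\sum f_i\otimes v_i$, with $f_i\in W_1^*$. As $\omega$ is the only quadratic relation of $U$, there is an $f\in W_0^*$ with $f_i(y_ju)=\delta_{ij}f(u)$ for $u\in W_0$. So $f+\sum y_if_i$ is an $F$-linear map $W\to F/\fn^2$. If $f\ne0$ this map is surjective, and it splits because $\fn^2W=0$. That contradicts the choice of $M$. Thus $f=0$, and so each $f_i$ vanishes on $\sum y_jW_0=W_1$. This proves the claim.

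Thus $\xi_1$ is block triangular. It follows that \eqref{eq:mc} remains valid when $\xi_1$ is replaced by its block diagonal part, and $\xi_2$ by its component in $\Hom_k(W_1,W_0)$. Make these replacements and set $\nabla\delta\colonequals\delta-\xi_1(\delta)$. By the first equation this commutes with $d$, and (1) holds.

Given a relation as in (2), consider the linear form on $\Sym^2(\Gamma^*)$ defined by
\[
\lambda(cc')\colonequals\sum_j\bigl(c(\delta_j)c'(\delta'_j)+c(\delta'_j)c'(\delta_j)\bigr)\,.
\]
By \ref{ch:trees} it vanishes on the quadrics \eqref{eq:assoc}, so it is defined on $A_2$. Applying it to the second equation in \eqref{eq:mc} yields $\sum_j[\nabla\delta_j,\nabla\delta'_j]=-[d,\lambda(\xi_2)]$, which is zero in $\fg$.
\end{proof}

\begin{chunk}
\label{ch:rules}
For a subspace $Y\subseteq V$ let $\fg(Y)$ be the Lie subalgebra of $\fg$ generated by the $\nabla\{a,b,c\}$ with $a,b,c\in Y$. The derivation $\{a,b,c\}$ annihilates the vectors orthogonal to its legs. So Proposition~\ref{pr:connection} and \eqref{eq:inner} give
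\begin{equation}
\label{eq:commute}
[\fg(Y),\fg(Y')]=0=[\fg(Y),\iota(Y')]\qquad\text{when }Y\perp Y'\,.
\end{equation}
When $Y$ is nondegenerate, with dual bases $\{b_j\}$ and $\{b_j^*\}$, set
\[
\kappa_Y(a)\colonequals\frac12\sum_j\nabla\{a,b_j,b_j^*\}\in\fg(Y+ka)\qquad\text{for }a\in V\,.
\]
This is independent of the bases and additive for orthogonal sums in $Y$. Moreover $\kappa_V(a)=\iota(a)$.
\end{chunk}

\begin{chunk}
\label{ch:blocks}
Fix an orthogonal decomposition
\[
V=C_0\perp C_1\perp C_2\perp C_3\,,
\]
where $C_i=V_i\oplus V'_i$ for $i=1,2,3$, with $V_i$ and $V_i'$ totally isotropic of dimension three. As $n\ge19$ the space $C_0$ is nonzero. Set $Z\colonequals C_0+C_3$; it has dimension $n-12$.

Let $V_0$ be a three dimensional space in degree one, and $L\subset\ten{V_0}$ the free graded Lie algebra on it. Fix isomorphisms $V_0\cong V_i$, and write $w_i\in\ten{V_i}$ for the copy of $w\in L$. For $i=1,2,3$ and each nondegenerate $Y\subseteq C_i^\perp$, define homomorphisms $L\to\fg$ by their values on $s\in V_0$:
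\[
\iota_i(s)\colonequals\iota(s_i)\,,\qquad\gamma_i(s)\colonequals\kappa_{C_i}(s_i)\,,\qquad\ve_{i,Y}(s)\colonequals-\kappa_Y(s_i)\,.
\]
We write $\ve_{i,a}$ when $Y$ is spanned by a \emph{unit vector} $a$, meaning that $\ip aa=1$. Define also a homomorphism $\psi_1$ by
\[
\psi_1(s)\colonequals\kappa_{C_2}(s_2-s_1)-\kappa_Z(s_1)\,,
\]
and define $\psi_2$ by exchanging the indices $1$ and $2$.

A sum of homomorphisms with commuting images is a homomorphism. The maps $\ve_{i,Y}$ and $\psi_i$ take values in $\fg(V_i+Y)$ and $\fg(V_i^\perp)$, respectively. So by \eqref{eq:commute} the following identities, which are clear on $V_0$, hold on $L$ for $i=1,2$:
\begin{equation}
\label{eq:sums}
\gamma_i=\iota_i+\ve_{i,C_i^\perp}\,,\qquad\gamma_1+\gamma_2=\iota_i+\psi_i\,,\qquad\ve_{i,Y}=\sum_a\ve_{i,a}\,.
\end{equation}
Here $a$ runs over any orthonormal basis of $Y$.
\end{chunk}

We need one relation beyond \eqref{eq:commute}. It is modeled on Cartan's homotopy formula for the Chevalley--Eilenberg differential.

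\begin{lemma}
\label{le:homotopy}
Let $z,a\in Z$ be isotropic vectors with $\ip za=1$, and $Y$ their span. Set
\[
\beta\colonequals\kappa_{C_2}(z)+\tfrac12\kappa_Y(z)\qquad\text{and}\qquad\phi(s)\colonequals\kappa_{C_2}(s_2-s_1)-\kappa_Y(s_1)\,.
\]
For $s,s'\in V_0$ one has $[\beta,\psi_1(s)]=0$ and
\[
\bigl[\beta,\nabla\{a,s_2,s'_2\}-\nabla\{a,s_1,s'_1\}\bigr]=[\phi(s),\phi(s')]\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:commute} the element $\beta$ commutes with $\psi_1(s)-\phi(s)$, so the first assertion amounts to $[\beta,\phi(s)]=0$. By Proposition~\ref{pr:connection} it suffices to verify both identities for the corresponding derivations of $\ten V$, which we denote by the same letters.

Set $P\colonequals V_1+V_2+kz$ and $P'\colonequals V_1'+V_2'+ka$. These are totally isotropic spaces in duality; choose dual bases $\{p_j\}$ and $\{p'_j\}$. The derivations involved are sums of ones with two legs in $P$ and one in $P'$. Let $\Xi$ be the difference of the two sides of either identity. Then $\Xi$ annihilates $(P+P')^\perp$ and $\omega$, and $\Xi(p'_j)$ is a combination of words with exactly one letter from $P'$. Suppose $\Xi(P)=0$. Then
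\[
\sum_j\bigl(p_j\,\Xi(p'_j)+\Xi(p'_j)\,p_j\bigr)=0\,.
\]
Among the words in the $\Xi(p'_j)$, those whose primed letter is farthest to the left cannot cancel in this sum. So $\Xi=0$. It is thus enough to compute in $\ten P$.

There all the derivations annihilate $V_1$. Set $w\colonequals[s,s']$ and let $\eta$ be the derivation $\{a,s_2,s'_2\}-\{a,s_1,s'_1\}$. For $u\in V_2$ one has
\begin{alignat*}{3}
\beta(u)&=[z,u]\,,\qquad&\phi(s)(u)&=[s_2-s_1,u]\,,\qquad&\eta(u)&=0\,,\\
\beta(z)&=z^2\,,&\phi(s)(z)&=-[s_1,z]\,,&\eta(z)&=w_2-w_1\,.
\end{alignat*}
The derivation $\chi(s)\colonequals\phi(s)+\ad(s_1)$ annihilates $z$ and equals $\ad(s_i)$ on $\ten{V_i}$. It commutes with $\beta$, as one sees on $V_1$, $V_2$, and $z$. So does $\ad(s_1)$, and hence $[\beta,\phi(s)]=0$.

Since $\phi(s)$ commutes with $\ad(s'_1)$, one has $[\phi(s),\phi(s')]=[\chi(s),\chi(s')]-\ad(w_1)$. This sends $u$ to $[w_2-w_1,u]$ and $z$ to $[z,w_1]$. On the other hand
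\[
[\beta,\eta](u)=[w_2-w_1,u]\quad\text{and}\quad[\beta,\eta](z)=[z,w_2]-[z,w_2-w_1]=[z,w_1]\,.\qedhere
\]
\end{proof}

\section{Traces}
\label{sec:traces}

Fix an even integer $m=2D$ with $D>4(r_0+r_1)+1$. For a graded Lie algebra $G$ we write $G^{(m)}$ for the sum of its components of degree divisible by $m$. For a degree zero endomorphism $f$ of a finite dimensional $\ZZ/m$-graded space $H$, set
\[
\tr_t(f\mid H)\colonequals\sum_{j\in\ZZ/m}\tr(f\mid H_j)\,t^j\in k[t]/(t^m-1)\,.
\]

\begin{chunk}
\label{ch:rho}
Let $X$ be the $\ZZ/m$-graded space with one basis vector in each degree, and $E_{i,j}$ the matrix units. As $m$ is even, degrees in $\ZZ/m$ have a parity. Let $\rho\colon\ten{V_0}\to\End_k(X)$ be the graded homomorphism sending a basis of $V_0$ to
\[
E_{1,0}\,,\qquad E_{2,1}\,,\qquad\sum_{j=2}^{m-1}E_{j+1,j}\,.
\]
Bracketing the first two matrices repeatedly with the third gives $\pm E_{1,j}$ and $E_{j,1}$ for all $j\ne1$. Hence $\rho(L)$ consists of all the matrices of supertrace zero. This Lie superalgebra is perfect, so it also equals $\rho(L_{\ge2})$.
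\end{chunk}

\begin{chunk}
\label{ch:trace}
Consider triples $\vr=(\rho_1,\rho_2,\rho_3)$ of graded homomorphisms $\ten{V_0}\to\End_k(X)$. They form an affine space, whose coordinate ring we denote by $\mcO$. Let $I$ be the ideal of $U$ generated by $C_0+V_1'+V_2'+V_3'$. Then $U/I=\ten{V_1+V_2+V_3}$, so a triple is the same as a graded homomorphism $\vr\colon U\to\End_k(X)$ vanishing on $I$. For $g=\delta+\alpha$ in $\fg^{(m)}$ define $\Tr(g)\in\mcO[t]/(t^m-1)$ by
\[
\Tr(g)(\vr)\colonequals\tr_t(\vr(\alpha)\mid W_0\otimes X)-t^{-1}\tr_t(\vr(\alpha)\mid W_1\otimes X)\,.
\]
As $\vr(d)$ has degree one, this expression vanishes on the ideal in \ref{ch:g}, so it is well defined. It is invariant under conjugation of $\vr$ by diagonal matrices.

If $\delta(I)\subseteq I$, there is a unique derivation $\partial_g$ of $\mcO$ that takes the entries of $\vr(u)$ to those of $\vr(\delta u)$, for all $u\in U$. When the symbols of $g,g'\in\fg^{(m)}$ both preserve $I$,
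\begin{equation}
\label{eq:cocycle}
\Tr[g,g']=\partial_g\Tr(g')-\partial_{g'}\Tr(g)\,.
\end{equation}
Indeed, the component of $[g,g']$ in $\mcE$ is $\delta(\alpha')-\delta'(\alpha)+[\alpha,\alpha']$, and the last term contributes the trace of a commutator of degree zero maps.
\end{chunk}

Three triples will be important:
\[
\vr_1\colonequals(\rho,0,0)\,,\qquad\vr_2\colonequals(0,\rho,0)\,,\qquad\vr_{12}\colonequals(\rho,\rho,0)\,.
\]

\begin{proposition}
\label{pr:additive}
Let $Y_1,Y_2$ be orthogonal nondegenerate subspaces of $V$ such that $C_i\subseteq Y_i\subseteq C_i+C_0$. Let $g_i\colon L\to\fg$ be the homomorphism with $g_i(s)=\kappa_{Y_i}(s_i)$. For each $w\in L^{(m)}$ there is an equality
\[
\Tr(g_1w)(\vr_{12})+\Tr(g_2w)(\vr_{12})=\Tr(g_1w)(\vr_1)+\Tr(g_2w)(\vr_2)\,.
\]
\end{proposition}

\begin{proof}
The symbol of $g_iw$ preserves $I$. In $U/I$ it acts as $\ad(w_i)$ on $V_i$, and as zero on the other two spaces of generators. Let the diagonal torus act by conjugation on $\rho_i$ alone. This decomposes $\mcO$ according to \emph{$i$-weights} $\mu\in\ZZ^m$, which we view as linear forms on diagonal matrices. On functions of $i$-weight $\mu$ the derivation $\partial_{g_iw}$ is multiplication by $\mu(\rho_i(w))$, a function of weight zero.

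Call $\mu$ \emph{null} if it vanishes on the diagonal matrices of supertrace zero. Let $T_i$ be the sum of the components of $\Tr(g_iw)$ of null $i$-weight. As $w$ is a sum of brackets, $\rho_i(w)$ has supertrace zero. So the image of $\partial_{g_iw}$ has no components of null $i$-weight.

We first show that $T_1(\vr_{12})=\Tr(g_1w)(\vr_1)$. Fix $b\in V_2'$, and $w'\in L_{\ge2}$ of degree congruent to $1$ modulo $m$. Bracketing the elements $\nabla\{b,s_3,s_3'\}$ repeatedly with $\gamma_3(V_0)$, and taking linear combinations, gives an element $g\in\fg(C_2+C_3)^{(m)}$ whose symbol preserves $I$ and acts on the generators of $U/I$ by $v\mapsto\ip bvw'_3$. It commutes with $g_1w$, by \eqref{eq:commute}, and $\partial_g$ preserves $1$-weights. So \eqref{eq:cocycle} yields $\partial_gT_1=0$.

For $\lambda\in k$ let $\lambda\rho$ be the homomorphism whose restriction to $V_0$ is $\lambda$ times that of $\rho$. When $\rho_3=\lambda\rho$ with $\lambda\ne0$, the matrices $\rho_3(w')$ span the degree one part of $\End_k(X)$, by \ref{ch:rho}. Hence $T_1(\rho_1,\rho_2,\lambda\rho)$ does not depend on $\rho_2$. By symmetry $T_1(\rho_1,\lambda\rho,\rho_3)$ does not depend on $\rho_3$. Both statements extend to $\lambda=0$ by continuity, and so $T_1(\vr_{12})=T_1(\vr_1)$. On the locus $\rho_2=\rho_3=0$ the function $\Tr(g_1w)$ has $1$-weight zero, by conjugation invariance. Thus $T_1(\vr_{12})=\Tr(g_1w)(\vr_1)$. In the same way $T_2(\vr_{12})=\Tr(g_2w)(\vr_2)$.

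It remains to see that the other components cancel at $\vr_{12}$. Restrict to the locus $\rho_3=0$, and let $T_{i,\mu}(w)$ be the component of $\Tr(g_iw)$ of $1$-weight $\mu$. By invariance it has $2$-weight $-\mu$. As $g_1w$ and $g_2w$ commute, \eqref{eq:cocycle} gives
\[
\mu(\rho_1(w))\,T_{2,\mu}(w)+\mu(\rho_2(w))\,T_{1,\mu}(w)=0\,.
\]
At $\vr_{12}$ this reads $\mu(\rho(w))\cdot\bigl(T_{1,\mu}(w)+T_{2,\mu}(w)\bigr)(\vr_{12})=0$, for all $w\in L^{(m)}$. Both factors are linear in $w$. If $\mu$ is not null, the first is not identically zero, by \ref{ch:rho}; therefore the second is.
\end{proof}

\section{Multiplicities}
\label{sec:multiplicities}

In this section the traces in Proposition~\ref{pr:additive} are computed for a well chosen $w$, and Theorem~\ref{th:main} is deduced.

\begin{chunk}
\label{ch:modules}
Given a triple $\vr$, let $\fg_\vr\subseteq\fg$ be the subalgebra of elements whose symbol $\delta$ satisfies $\vr\circ\delta=0$. It contains $\nabla\{a,b,c\}$ whenever $\vr$ annihilates two of the legs. The rule $\delta+\alpha\mapsto\vr(\alpha)$ respects brackets of such elements, and $\vr(\alpha)$ commutes with
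\[
\vr(d)\colon W_0\otimes X\lra W_1\otimes X\,.
\]
So the kernel $H'$ and the cokernel $H''$ of $\vr(d)$ are $\ZZ/m$-graded $\fg_\vr$-modules, and
\begin{equation}
\label{eq:euler}
\Tr(g)(\vr)=\tr_t(g\mid H')-t^{-1}\tr_t(g\mid H'')\qquad\text{for }g\in\fg_\vr^{(m)}\,.
\end{equation}
By the choice of $D$, both modules have dimension less than $\binom D2$.

For $i=1,2$ we consider two cases:
\begin{alignat*}{4}
&(\mathrm a_i)\qquad&\vr&=\vr_i\,,\qquad&Y&=C_i^\perp\,,\qquad&\psi&=\ve_{i,Y}\,;\\
&(\mathrm b_i)&\vr&=\vr_{12}\,,\qquad&Y&=Z\,,&\psi&=\psi_i\,.
\end{alignat*}
In each case $\psi$, and $\ve_{i,a}$ for a unit vector $a\in Y$, take values in $\fg_\vr$. Moreover
\begin{equation}
\label{eq:split}
\psi(s)-\ve_{i,a}(s)\in\fg\bigl((V_i+ka)^\perp\bigr)\qquad\text{for }s\in V_0\,,
\end{equation}
so $\psi-\ve_{i,a}$ is a homomorphism commuting with $\ve_{i,a}$. We let $H$ stand for any of the eight modules $H'$, $H''$ arising in these cases.
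\end{chunk}

\begin{proposition}
\label{pr:multiplicity}
There exists $w\in L^{(m)}$ with $\rho(w)=E_{0,0}-E_{2,2}$ such that the following statements hold for each module $H$ in \ref{ch:modules}.
\begin{enumerate}[\rm(1)]
\item The element $e_H\colonequals\tr_t(\ve_{i,a}(w)\mid H)$ lies in $\ZZ[t]/(t^m-1)$ and is the same for all unit vectors $a\in Y$.
\item In case $(\mathrm b_i)$ one has $\tr_t(\psi(w)\mid H)=(n-12+t+t^{-1})\,e_H$.
\end{enumerate}
\end{proposition}

The proof is in \ref{ch:proof-multiplicity}. The idea is to turn the Lie relations of Section~\ref{sec:derivations} into associative ones.

\begin{chunk}
\label{ch:families}
Set $\TT\colonequals\bigoplus_{j\ge2}V_0^{\otimes j}$. This is an $L$-module under left multiplication, and the iterated bracket is an $L$-linear surjection $\br\colon\TT\to L_{\ge2}$. By a \emph{family} we mean a linear map $f\colon\TT\to\fg$ such that
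\[
f(s\otimes q)=[\psi(s),f(q)]\qquad\text{for }s\in V_0\text{ and }q\in\TT\,.
\]
Each linear map on $V_0\otimes V_0$ extends uniquely to a family. Besides $\psi\circ\br$ we use, for $a\in Y$, the families defined by
\begin{align*}
\mathsf p_a(s\otimes s')&\colonequals-\tfrac12\bigl[\psi(s),\nabla\{s'_i,a,a\}\bigr]\,,\\
\mathsf n_a(s\otimes s')&\colonequals\nabla\{a,s_2,s'_2\}-\nabla\{a,s_1,s'_1\}\,.
\end{align*}
The second is used only in case $(\mathrm b_1)$ and, with the opposite sign, in case $(\mathrm b_2)$. All these families take values in $\fg_\vr$; for $\mathsf n_a$ this is because $\vr_{12}(s_2-s_1)=0$. The family $\mathsf p_a$ is quadratic in $a$ and of degree $0$, while $\mathsf n_a$ is linear in $a$ and of degree $-1$.

Let $a$ be a unit vector. By \eqref{eq:split} one has $\mathsf p_a=\ve_{i,a}\circ\br$, which takes values in $\fg(V_i+ka)$. We claim that $\mathsf n_a$ takes values in $\fg(V_1+V_2+ka)$. Indeed, for $j=1,2$ the element $\psi_1(s)-\psi_2(s)=\iota(s_2-s_1)$ commutes with $\fg(V_j+ka)$. So by \eqref{eq:split} the bracket with $\psi(s)$ agrees on $\fg(V_j+ka)$ with the bracket with $\ve_{j,a}(s)$. It thus preserves this subalgebra, and the claim follows.

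Consequently, if $a,b\in Y$ are orthogonal unit vectors, then by \eqref{eq:commute} all values of $\mathsf p_a$ and $\mathsf n_a$ commute with all values of $\mathsf p_b$ and $\mathsf n_b$.
\end{chunk}

\begin{chunk}
\label{ch:levi}
Let $\bar L$ be the image of $L_\ev$ in $\End_k(X)\times\prod_H\End_k(H)$, under $\rho$ and the maps $\psi$. It is an ordinary finite dimensional Lie algebra, graded by $\ZZ/m$. By \ref{ch:rho} its image in $\End_k(X)$ contains the graded subalgebra
\[
\fl\colonequals\mathfrak{sl}(X_\ev)\cong\mathfrak{sl}_D\,.
\]
In characteristic zero, a finite group of automorphisms of a finite dimensional Lie algebra preserves some Levi subalgebra~\cite{Mostow,Taft}. Apply this to the preimage of $\fl$, and the cyclic group that defines the grading. We get a lifting of $\fl$ to a graded subalgebra of $\bar L$, which we fix. Each $H$ is now a graded $\fl$-module.

Let $\bar\TT$ be the image of $\TT_\ev$ under the product of $\rho\circ\br$ and all the maps $\TT_\ev\to\End_k(H)$ induced by the families $\psi\circ\br$, $\mathsf p_a$, and $\mathsf n_a$. These maps span a finite dimensional space. So $\bar\TT$ is a finite dimensional graded $\bar L$-module, and it surjects onto $\bar L$. By complete reducibility the inclusion $\fl\subseteq\bar L$ lifts to an $\fl$-linear map
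\[
\nu\colon\fl\lra\bar\TT\,,
\]
and we may take it to be of degree zero. Set $h\colonequals E_{0,0}-E_{2,2}\in\fl$. Choose a preimage $q$ of $\nu(h)$ with components in degrees divisible by $m$, and set $w\colonequals\br(q)$. Then $\rho(w)=h$.
\end{chunk}

\begin{chunk}
\label{ch:operators}
Fix $H$ and set $H^\circ\colonequals\fl H$. By Weyl's dimension formula, the only simple $\mathfrak{sl}_D$-modules of dimension less than $\binom D2$ are the trivial module, the standard module, and its dual. If $G,G'$ are among these three, then $\Hom_k(G,G')$ contains the adjoint module only when $G\cong G'$ is nontrivial, and then exactly once. Hence each $\fl$-linear map $\fl\to\End_k(H)$ has the form $y\mapsto\alpha y$ for a unique $\alpha\in\End_\fl(H^\circ)$.

Composing with $\nu$, each linear combination of our families thus determines an \emph{operator} $\alpha$. The operator of $\psi\circ\br$ is the identity. We write $p(a)$ and $\eta(a)$ for those of $\mathsf p_a$ and $\mathsf n_a$; they have degree $0$ and $-1$, respectively.

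If two such families have commuting values, then their operators satisfy
\begin{equation}
\label{eq:zero}
\alpha\alpha'=0=\alpha'\alpha\,.
\end{equation}
Indeed, one has $\alpha\alpha'yy'=\pm\alpha'\alpha y'y$ on $H^\circ$ for all $y,y'\in\fl$. Take $y=E_{0,2}$ and $y'=E_{2,4}$. On a copy of the standard module $y'y=0$ and $yy'\ne0$, so $\alpha\alpha'$ vanishes there. For the dual module exchange $y$ and $y'$. The other product is zero by symmetry.

The hypersurface $\ip ab=0$ in $Y\times Y$ is irreducible, and the pairs of nonisotropic vectors are dense in it. So \ref{ch:families} and \eqref{eq:zero} give
\begin{equation}
\label{eq:orthogonal}
p(a)p(b)=\eta(a)p(b)=p(b)\eta(a)=\eta(a)\eta(b)=0\qquad\text{whenever }a\perp b\,.
\end{equation}
For a unit vector $a$, \eqref{eq:split} and \eqref{eq:zero} give $p(a)(1-p(a))=0$. Thus $p(a)^2=\ip aap(a)$ for all $a\in Y$.
\end{chunk}

The next lemma is a variant of a theorem of Jacobson and Rickart~\cite{JR} on Jordan homomorphisms of symmetric matrices.

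\begin{lemma}
\label{le:jordan}
There is a decomposition $H^\circ=(E\otimes Y)\oplus N$ of graded $\fl$-modules, with $Y$ a trivial module placed in degree zero, such that $p(a)N=0$ and
\[
p(a)(e\otimes b)=\ip ab\,e\otimes a\qquad\text{for }a,b\in Y\text{ and }e\in E\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:orthogonal} one has $p(a)p(b)=\ip ab\,\mu(a,b)$ with $\mu$ bilinear, and $\mu(a,a)=p(a)$. Computing $p(a)p(b)p(c)$ in two ways gives
\[
\ip ab\,\mu(a,b)p(c)=\ip bc\,p(a)\mu(b,c)\,.
\]
Hence $\mu(a,b)p(c)=\ip bc\,\mu'(a,c)$ with $\mu'$ bilinear, and setting $b=a$ shows that $\mu'=\mu$. Multiplying on the right by $p(c')$ and canceling $\ip c{c'}$ yields
\[
\mu(a,b)\mu(c,c')=\ip bc\,\mu(a,c')\,.
\]
So $\mu$ is a homomorphism, not necessarily unital, from the matrix algebra $\End_k(Y)$ to the degree zero part of $\End_\fl(H^\circ)$. This gives the decomposition.
\end{proof}

\begin{lemma}
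\label{le:neck}
In case $(\mathrm b_i)$ there is an exact sequence of $\fl$-modules
\[
0\lra E\xra{\ f\ }N\xra{\ f'\ }E\lra0
\]
in which $f$ and $f'$ have degree $-1$.
\end{lemma}

\begin{proof}
By symmetry we may assume $i=1$. By \eqref{eq:orthogonal}, $\eta(a)$ annihilates $E\otimes b$ for $b\perp a$. So $\eta(a)(e\otimes b)=\ip abf(e)$ for a map $f\colon E\to H^\circ$. By \eqref{eq:orthogonal} again, the image of $\eta(a)$ lies in $(E\otimes a)\oplus N$. As $f$ does not depend on $a$, this forces $f(E)\subseteq N$. Since $\eta(a)$ is linear in $a$, we obtain
\begin{equation}
\label{eq:eta}
\eta(a)(e\otimes b+u)=\ip abf(e)+\eta_0(a)u+f'(u)\otimes a\qquad\text{for }u\in N\,,
\end{equation}
with $f'\colon N\to E$, and with $\eta_0(a)\colon N\to N$ linear in $a$. All these maps are $\fl$-linear of degree $-1$. The equations $\eta(a)\eta(b)=0$ for $a\perp b$ now give
\[
f'f=0\,,\qquad\eta_0(a)f=0\,,\qquad f'\eta_0(a)=0\,,\qquad\eta_0(a)\eta_0(b)=0\ \text{ for }a\perp b\,.
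\]
In particular $\eta_0(a)$ acts on $G\colonequals\Ker(f')/\Image(f)$.

Let $a\in Z$ be nonzero and isotropic, and choose $z$, $\beta$, and $\phi$ as in Lemma~\ref{le:homotopy}. The map $\phi$ extends to the homomorphism $\psi-\sum_b\ve_{1,b}$, where $b$ runs over an orthonormal basis of the orthogonal complement of $kz+ka$ in $Z$. The element $\beta$ lies in $\fg_\vr$ and commutes with $\psi(L)$, so it acts $\fl$-linearly on $H^\circ$. Lemma~\ref{le:homotopy} and induction give $[\beta,\mathsf n_a(q)]=(-1)^{|q|}\phi(\br q)$ for homogeneous $q\in\TT$. Passing to operators,
\[
\beta\eta(a)+\eta(a)\beta=1-\sum_bp(b)\,.
\]
The right side is the identity on $(E\otimes z)\oplus N\oplus(E\otimes a)$. So each element of this subspace that is annihilated by $\eta(a)$ lies in the image of $\eta(a)$.

We apply this three times, using \eqref{eq:eta}. If $f(e)=0$, then $e\otimes z$ is in the image, so $e=0$. Thus $f$ is injective. Each $e\otimes a$ is in the image, so $f'$ is surjective. Finally, suppose $f'(u)=0$ and $\eta_0(a)u=f(e)$. Then $u-e\otimes z$ is in the image, so $u=f(e')+\eta_0(a)u'$ with $f'(u')=0$. Thus the kernel and image of $\eta_0(a)$ on $G$ coincide.

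Now let $a,b$ vary over the nonzero vectors of a totally isotropic plane in $Z$. On $G$ one has $\Image\eta_0(b)\subseteq\Ker\eta_0(a)=\Image\eta_0(a)$. So these kernels and images are all equal to one subspace $G'$, and each $\eta_0(a)$ induces an isomorphism $G/G'\to G'$. Its determinant is a binary form in $a$, of degree $\dim_kG'$, with no nontrivial zero. As $k$ is algebraically closed, $G'=0$, and so $G=0$.
\end{proof}

\begin{chunk}
\label{ch:proof-multiplicity}
\begin{proof}[Proof of Proposition~\ref{pr:multiplicity}]
Take $w$ from \ref{ch:levi}. It acts on $H$ as $h$ through $\psi$, and as $p(a)h$ through $\ve_{i,a}$. By Lemma~\ref{le:jordan} one has $e_H=\tr_t(h\mid E)$ for each unit vector $a$. The eigenvalues of $h$ are integers, so (1) holds. In case $(\mathrm b_i)$, Lemma~\ref{le:neck} gives $\tr_t(h\mid N)=(t^{-1}+t)e_H$. Since $\dim_kZ=n-12$, this proves (2).
\end{proof}
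\end{chunk}

\begin{chunk}
\label{ch:proof}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose the theorem fails, and let $M$ be as in Lemma~\ref{le:reduction}. Let $w$ be as in Proposition~\ref{pr:multiplicity} and choose a unit vector $a\in C_0$. For $i=1,2$ set
\[
e_i\colonequals\Tr(\ve_{i,a}w)(\vr_i)\,.
\]
This lies in $\ZZ[t]/(t^m-1)$, by \eqref{eq:euler}.

Apply Proposition~\ref{pr:additive} first with the subspaces $C_1,C_2$, and then with $C_i$ enlarged to $C_i+ka$. By \eqref{eq:sums}, the enlargement replaces $\gamma_i$ by $\gamma_i-\ve_{i,a}$. Subtracting the two equalities gives $e_i=\Tr(\ve_{i,a}w)(\vr_{12})$. So Proposition~\ref{pr:multiplicity} and \eqref{eq:euler} yield
\begin{align*}
\Tr(\ve_{i,C_i^\perp}w)(\vr_i)&=(n-6)\,e_i\,,\\
\Tr(\psi_iw)(\vr_{12})&=(n-12+t+t^{-1})\,e_i\,.
\end{align*}
Since $\rho(w)=E_{0,0}-E_{2,2}$, the value of $\Tr(\iota_iw)$ at both $\vr_i$ and $\vr_{12}$ is $-\Delta$, where
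\[
\Delta\colonequals(r_0-r_1t^{-1})(1-t^2)\,.
\]
From $\iota_1+\psi_1=\iota_2+\psi_2$ one now gets $(n-12+t+t^{-1})(e_1-e_2)=0$. The first factor vanishes at no root of unity, so $e_1=e_2$. By \eqref{eq:sums}, Proposition~\ref{pr:additive} for $C_1,C_2$ reads
\[
-\Delta+(n-12+t+t^{-1})\,e_1=-2\Delta+2(n-6)\,e_1\,.
\]
In other words,
\begin{equation}
\label{eq:divisible}
\Delta=(n-t-t^{-1})\,e_1\qquad\text{in }\ZZ[t]/(t^m-1)\,.
\end{equation}

Such an equation holds for every sufficiently large even $m$, and $\Delta$ does not depend on $m$. Consider the ring $\Lambda\colonequals\ZZ[t]/(t^2-nt+1)$. It is an order in a real quadratic field, and $t$ is an irrational unit in it with $t^2\ne1$. As $r_0\ne0$, the image of $\Delta$ in $\Lambda$ is nonzero. So there is a prime number $\ell$ such that $\Delta$ is nonzero in the finite ring $\Lambda/\ell\Lambda$. Choose $m$ divisible by the order of $t$ in that ring. Then \eqref{eq:divisible} gives $\Delta=0$ in $\Lambda/\ell\Lambda$, which is a contradiction.
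\end{proof}
\end{chunk}

\section{Surjective maps}
\label{sec:surjective}

Here $k$ is again any field of characteristic zero, and $R\to S$ is the map in \ref{ch:RS}.

\begin{chunk}
\label{ch:gorenstein}
Let $R'$ be the trivial extension $R\ltimes\Hom_k(R,k)$, and set $S'\colonequals R'\otimes_RS$. The ring $R'$ is artinian and Gorenstein. So is $S'$, for it is flat over $R'$ with closed fiber $F$. Base change along the projection $R'\to R$ recovers $R\to S$. Hence smallness ascends along $R'\to S'$, by Theorem~\ref{th:main} and Lemma~\ref{le:ascent}.
\end{chunk}

\begin{proof}[Proof of Theorem~\ref{ithm:surjective}]
Consider the surjection $\vf\colon Q\colonequals R'[[y_1,\dots,y_n]]\to S'$. Both rings are complete, Gorenstein, and flat over $R'$. So the minimal $Q$-free resolution of $S'$ reduces to the minimal resolution of $F$ over $k[[y_1,\dots,y_n]]$. Thus $\pdim_QS'=n$, and $\vf$ is not complete intersection.

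An $S'$-complex that is small over $Q$ has finite length homology, and finite flat dimension over $R'$. It is therefore small over $R'$, and hence over $S'$, by \ref{ch:gorenstein}.
\end{proof}

The usual way to prove that a module detects finite projective dimension is to show that, together with the ring, it finitely builds the residue field. That route is not available here.

\begin{corollary}
\label{co:big}
Let $R'\to S'$ be as in \ref{ch:gorenstein}.
\begin{enumerate}[\rm(1)]
\item A complex $M$ in $\dbcat{S'}$ is small if $F\lotimes_{S'}M$ has bounded homology.
\item The $S'$-module $F\oplus S'$ does not finitely build $k$.
\item There is an $S'$-module that is free over $R'$ but not over $S'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) As $F\lotimes_{S'}M\simeq k\lotimes_{R'}M$, the complex $M$ is small over $R'$.

(2) We use homotopy Lie algebras; see \cite[\S10]{Avramov:IFR}. For $j\gg0$ the rank of $\pi^j(S')$ is the sum of the ranks of $\pi^j(R')$ and $\pi^j(F)$, by \cite{Avramov:flat}, and $\pi^j(F)\ne0$, by \cite{Halperin}. So there is a nonzero $\theta\in\pi(S')$ of even degree that restricts to zero in $\Ext_{R'}(k,k)$. It annihilates $\Ext_{S'}(F,k)=\Ext_{R'}(k,k)$ and $\Ext_{S'}(S',k)$. Hence it acts nilpotently on $\Ext_{S'}(M,k)$ for each $M$ finitely built by $F\oplus S'$. But $\theta$ is not nilpotent in $\Ext_{S'}(k,k)$, by the Poincar\'e--Birkhoff--Witt theorem.

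(3) The stable category of all $S'$-modules is compactly generated, and the finitely generated modules are compact in it. By (2) and \cite{Neeman}, the module $F$ does not generate this category. So there is a nonfree module $M$ with $\Ext^j_{S'}(F,M)=0$ for all $j\ge1$. Then $\Ext^1_{R'}(k,M)=0$, so $M$ is injective, and hence free, over $R'$.
\end{proof}

\section{Hilbert schemes}
\label{sec:hilbert}

In this section $k$ is algebraically closed. A tensor in $\Gamma$ is \emph{orthogonally decomposable} if it has the form $\sum\lambda_ia_i^{\otimes3}$ for an orthonormal basis $a_1,\dots,a_n$ of $V$. Let $\tilde A$ be the coordinate ring of the closure of the set of such tensors; it is reduced and graded. The quadrics \eqref{eq:assoc} appear in this context in the work of Robeva~\cite{Robeva}.

\begin{lemma}
\label{le:odeco}
One has $\tilde A/\tilde A_{\ge3}=A$.
\end{lemma}

\begin{proof}
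Cubes of unit vectors span $\Gamma$, so only quadrics have to be considered. The polar form of \eqref{eq:assoc}, evaluated at $a^{\otimes3}$ and $b^{\otimes3}$, is
\[
\ip ab\,(a_ib_l-a_lb_i)(a_jb_h-a_hb_j)\,.
\]
So these quadrics vanish on orthogonally decomposable tensors. Conversely, suppose a quadric vanishes on them. Its polar form at $a^{\otimes3}$ and $b^{\otimes3}$ is then $\ip ab\,f(a,b)$, with $f$ symmetric and biquadratic, and $f(a,a)=0$. Such forms $f$ make up the kernel of $\Sym^2\Sym^2V^*\to\Sym^4V^*$. This is a simple $\mathrm{GL}(V)$-module, so it is spanned by the products of minors displayed above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:hilbert}]
The table \eqref{eq:table} defines an $\tilde A$-algebra, free of rank $n+2$ and generated by the $y_i=x_i-\tau_i$. It gives a morphism from $\spec\tilde A$ to the Hilbert scheme. At a tensor $\sum\lambda_ia_i^{\otimes3}$ with all $\lambda_i\ne0$, the fiber is isomorphic to $k^n\times k[\sigma]/(\sigma^2)$, which is smoothable. These tensors are dense and $\tilde A$ is reduced, so the morphism factors through $\mcH$.

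By Lemma~\ref{le:odeco} the same is true for the morphism on $\spec A$ defined by $B$. Since $B=A\otimes_RS$ and $R\to A$ is injective, it is also true for the morphism on $\spec R$ defined by $S$. Thus $F$ defines a point of $\mcH$, and $R\to S$ is a base change of the map $R'\to S'$ in the statement of the theorem. By Theorem~\ref{th:main} and Lemma~\ref{le:ascent}, smallness ascends along $R'\to S'$.

This map is finite and flat with closed fiber $F$, so $S'$ is local and the map is not complete intersection. The ring $R'$ is a domain. The generic fiber is \'etale, and it is a field because the space of configurations with one marked point is irreducible. By flatness $S'$ embeds in this field, so it is a domain.
\end{proof}

\begin{remark}
The hypothesis on the characteristic is used in Proposition~\ref{pr:additive}, in \ref{ch:levi}, and to interpret traces as integers. We do not know whether the expectation in \cite[3.10]{BILP} holds in positive characteristic. In characteristic zero, Proposition~\ref{pr:positive} and Theorem~\ref{ithm:surjective} leave open the projective dimensions from $4$ to $18$.
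\end{remark}

\end{document}
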